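\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\mneg}{\mathord{\sim}}
\newcommand{\sem}[1]{\lVert #1\rVert}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\LQ}{L\mathrm{Q}}
\newcommand{\CBI}{\mathrm{CBI}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rst}{\mathord{\restriction}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bits}{\mathbb{Z}_2}

\title{Quantified Relevant Logics:\\ Constant Domains and Classical Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fine showed that the quantified relevant logic $\lgc{RQ}$ is incomplete for
ternary relational models with a constant domain. We prove that the weak logics
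$\lgc{BQ}$ and $\lgc{DWQ}$, with their usual axioms, are complete for these
models. We also determine which of the standard quantified relevant logics can
be extended conservatively by a classical negation. The contraction-free ones
can, but $\lgc{TQ}$, $\lgc{EQ}$ and $\lgc{RQ}$ cannot, so the conservativity
theorem of Meyer and Routley for $\lgc{R}$ fails at first order. Intuitionistic
implication, subtraction and identity, on the other hand, are conservative over
all of these logics, which answers a question left open by Goldblatt. Our main
tool is a back-and-forth argument on three theories at once. We state it
symmetrically: as in the semantics of Classical BI, when every point has a dual,
composition is a compatibility relation between three points of equal standing.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Relevant logics are substructural logics whose conjunction and disjunction
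distribute over one another. The standard systems range from the basic logic
$\lgc{B}$, through the contraction-free logics $\lgc{DW}$, $\lgc{TW}$ and
$\lgc{RW}$, to Anderson and Belnap's $\lgc{T}$, $\lgc{E}$ and
$\lgc{R}$~\cite{DR02,RLR82}. At the propositional level, each is complete for a
class of Routley--Meyer frames, in which a ternary relation interprets
implication and an involution interprets negation. For most of them one can also
add a second, classical negation without obtaining new theorems in the old
vocabulary~\cite{MR74,GM89}.

There is an evident way to add quantifier axioms to such a logic $L$, giving a
logic $\LQ$. There is an equally evident way to interpret the quantifiers, over
a domain shared by all points of a frame. In this paper we ask whether the two
propositional facts above survive these additions.

\paragraph{\em Model-theoretic perspective:}
Fine~\cite{Fine89} found a formula that is valid over constant domains but is
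not a theorem of $\lgc{RQ}$. Its validity depends on a form of associativity, so
his theorem covers $\lgc{TWQ}$ and the stronger logics but says nothing about
$\lgc{BQ}$ or $\lgc{DWQ}$. Routley~\cite{Routley80} had pursued completeness for
weak systems, but the later literature treats the matter as unresolved.
Restall~\cite{Restall05} describes the axiomatisation of constant-domain relevant
logics as a difficult problem, and solves its analogue for one-place modalities.
Badia and Tedder~\cite{BT18} define even quantified $\lgc{B}$ semantically, on
the ground that a complete axiomatisation would have to exceed the usual
calculus.

We show that nothing needs to be added: $\lgc{BQ}$ and $\lgc{DWQ}$ are complete
for constant-domain models (Theorem~\ref{thm:complete}). The obstacle to a Henkin
proof is that a false implication needs \emph{two} new theories to refute it, and
both must find witnesses for their quantifiers among a fixed stock of constants.
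We construct the two theories independently, and afterwards permute their
constants until they fit the given one.

\paragraph{\em Proof-theoretic perspective:}
Goldblatt~\cite{Goldblatt09} proved that intuitionistic implication is
conservative over a range of quantified relevant logics with strong identity
axioms. For the logics without identity he reduced the question to the
conservativity of identity, on which he obtained partial results. We prove that
intuitionistic implication, its dual and identity are jointly conservative over
all seven logics (Theorem~\ref{thm:heyting}).

For classical negation the answer depends on contraction. It is conservative over
the four contraction-free logics (Theorem~\ref{thm:boolean}), but a single
formula shows that it is not conservative over $\lgc{TQ}$, $\lgc{EQ}$ or
$\lgc{RQ}$ (Theorem~\ref{thm:noncons}). For $\lgc{E}$, failure was known already
at the propositional level~\cite{Mares00}. For $\lgc{T}$ and $\lgc{R}$ it is
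caused by the quantifiers. The resulting picture is as follows; entries without a
citation are, to our knowledge, new.
\[
\begin{array}{l|ccc}
 & \mbox{complete for} & \mbox{intuitionistic connectives} & \mbox{classical negation}\\
 & \mbox{constant domains} & \mbox{and identity conservative} & \mbox{conservative}\\ \hline
\lgc{BQ},\ \lgc{DWQ} & \mbox{yes} & \mbox{yes} & \mbox{yes}\\
\lgc{TWQ},\ \lgc{RWQ} & \mbox{no~\cite{Fine89}} & \mbox{yes} & \mbox{yes}\\
\lgc{TQ},\ \lgc{RQ} & \mbox{no~\cite{Fine89}} & \mbox{yes} & \mbox{no}\\
\lgc{EQ} & \mbox{no~\cite{Fine89}} & \mbox{yes} & \mbox{no~\cite{Mares00}}
\end{array}
\]

\paragraph{\em Method:}
Brotherston and Calcagno's Classical BI ($\CBI$) combines a classical negation
with a relevant one, and its models are relational monoids in which each element
has a unique dual~\cite{BC10}. Duals allow the output of a composition to be
exchanged with an input~\cite[Prop.~2.3]{BC10}. Thus a statement $c\in a\circ b$
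is best read as saying that $a$, $b$ and the dual of $c$ are compatible.

This reading simplifies some of our proofs. In Section~\ref{sec:canonical} it lets a
single back-and-forth step serve for all three places of the ternary relation. In
Section~\ref{sec:positive} we use it, for $\lgc{RW}$, to adjoin a unit and its dual to the
canonical model. In Section~\ref{sec:noncons} we build a countermodel by
adjoining a dual to every point of a relational semigroup.
Section~\ref{sec:semantics} fixes the definitions, and Section~\ref{sec:related}
discusses related work.

\section{Quantified relevant logics and their frame semantics}
\label{sec:semantics}

In this section we recall the logics and their frames. We then introduce a wider
class of models, in which the frame postulates hold only up to symmetry.

Formulas are built from countably many predicate letters using $\wedge$, $\vee$,
$\to$, $\mneg$, $\forall$ and $\exists$. There are no function symbols or truth
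constants, and $\to$ binds most weakly. As an auxiliary device we fix a countably
infinite set $D$ of \emph{constants}, which behave in proofs like variables that
are never bound. For $X\subseteq D$, an \emph{$X$-sentence} is a closed formula
whose constants lie in $X$.

\begin{defn}[The logics]
\label{defn:logics}
The logic $\lgc{B}$ has the axioms
\[
\begin{array}{c}
A\to A\qquad A\wedge B\to A\qquad A\wedge B\to B\qquad A\to A\vee B\qquad B\to A\vee B\\[2pt]
(A\to B)\wedge(A\to C)\to(A\to B\wedge C)\qquad (A\to C)\wedge(B\to C)\to(A\vee B\to C)\\[2pt]
A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C)\qquad \mneg\mneg A\to A
\end{array}
\]
and the rules
\[
\frac{A\quad A\to B}{B}\qquad \frac{A\quad B}{A\wedge B}\qquad
\frac{A\to B\quad A'\to B'}{(B\to A')\to(A\to B')}\qquad
\frac{A\to\mneg B}{B\to\mneg A}.
\]
Using the principles in Figure~\ref{fig:principles}, we put
$\lgc{DW}=\lgc{B}+1$, $\lgc{TW}=\lgc{DW}+2,3$, $\lgc{RW}=\lgc{TW}+4$,
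$\lgc{R}=\lgc{RW}+5$, $\lgc{T}=\lgc{TW}+5,6$ and $\lgc{E}=\lgc{T}+7$.
Throughout, $L$ is one of these seven logics. All are contained in $\lgc{R}$.

The logic $\LQ$ adds to $L$ the rule of generalisation and the following axioms,
where $\tau$ is a variable or constant free for $x$ in $A$, and $x$ is not free
in $C$:
\[
\begin{array}{ll}
\forall xA\to A[\tau/x] & A[\tau/x]\to\exists xA\\
\forall x(C\to A)\to(C\to\forall xA)\qquad & \forall x(A\to C)\to(\exists xA\to C)\\
\forall x(C\vee A)\to C\vee\forall xA & C\wedge\exists xA\to\exists x(C\wedge A).
\end{array}
\]
We write $\vdash A$ if $A$ is a theorem of $\LQ$, and $A\vdash B$ if
$\vdash A\to B$.
\end{defn}

\begin{figure}[t]
\[
\begin{array}{lll}
 & \mbox{\em Principle} & \mbox{\em Postulate}\\
1 & (A\to\mneg B)\to(B\to\mneg A) & c\in a\circ b \mbox{ implies } b^*\in a\circ c^*\\
2 & (A\to B)\to((C\to A)\to(C\to B))\quad & (a\circ b)\circ c\subseteq a\circ(b\circ c)\\
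3 & (A\to B)\to((B\to C)\to(A\to C)) & (a\circ b)\circ c\subseteq b\circ(a\circ c)\\
4 & A\to((A\to B)\to B) & a\circ b\subseteq b\circ a\\
5 & (A\to(A\to B))\to(A\to B) & a\circ b\subseteq(a\circ b)\circ b\\
6 & (A\to\mneg A)\to\mneg A & a\in a\circ a^*\\
7 & \mbox{from $A$ infer } (A\to B)\to B & a\in a\circ N
\end{array}
\]
\caption{Additional principles and their frame postulates.}
\label{fig:principles}
\end{figure}

We use without comment the distributive lattice laws and the De Morgan laws for
$\mneg$, including those for the quantifiers. All of them hold in $\lgc{BQ}$.

\begin{defn}[Extensions]
The logic $\LQ^{\neg}$ adds a connective $\neg$ with the axioms
$A\wedge\neg A\to B$ and $A\to B\vee\neg B$. The logic $\LQ^{\mathrm{i}}$ adds
connectives $\supset$ and $\setminus$ with the following rules, each usable in
both directions:
\[
\frac{A\wedge B\to C}{A\to(B\supset C)}\qquad\qquad
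\frac{A\to B\vee C}{(A\setminus B)\to C}.
\]
It also adds identity, with the axioms $A\to x=x$, $x=y\to y=x$ and
$x=y\wedge A[x/z]\to A[y/z]$. In both logics the schemes and rules of $\LQ$ range
over the enlarged language.
\end{defn}

\begin{defn}[Structure / frame]
A \emph{structure} is a tuple $\langle K,N,\circ,{}^*\rangle$, where
$N\subseteq K$ is the set of \emph{normal} points,
$\circ:K\times K\to\mathcal{P}(K)$, and ${}^*$ is an involution on $K$. We extend
$\circ$ to sets by taking unions, and write $a\le b$ for $b\in N\circ a$.

A structure is a \emph{$\lgc{B}$-frame} if $\le$ is a preorder reversed by
${}^*$, the sets $N$ and $a\circ b$ are upward closed, and $a'\le a$, $b'\le b$
imply $a\circ b\subseteq a'\circ b'$. It is an \emph{$L$-frame} if it also
satisfies the postulates for the principles of $L$. It is \emph{flat} if
$N\circ a=\{a\}$ for all $a$. A set $Z\subseteq K$ is \emph{hereditary} if
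$N\circ Z\subseteq Z$.
\end{defn}

A $\CBI$-model in the sense of~\cite{BC10} is the same thing as a flat
$\lgc{RW}$-frame with one normal point $e$. The dual of $a$ is $a^*$, and the
distinguished element $\infty$ is $e^*$. The next lemma is the form in which we
use the symmetry of such models.

\begin{lemma}[Triangles]
\label{lem:triangles}
Let ${}^*$ be an involution on $K$, and let a set of three-element multisets,
called \emph{triangles}, be given. Put $c\in a\circ b$ iff $\{a,b,c^*\}$ is a
triangle. Then $\circ$ satisfies postulates 1 and 4, and every operation
satisfying them arises in this way.

Call $(a,b\mid c,d)$ \emph{linked} if $\{a,b,x\}$ and $\{x^*,c,d\}$ are triangles
for some $x$. Then postulates 2 and 3 hold iff the linking of four points does
not depend on how they are paired.
\end{lemma}

\begin{proof}
Postulates 4 and 1 say that the relation $c^*\in a\circ b$ is invariant under
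exchanging $a$ with $b$, and $b$ with $c$, respectively. For the last claim,
observe that $d\in(a\circ b)\circ c$ iff $(a,b\mid c,d^*)$ is linked.
\end{proof}

\begin{defn}[Constant-domain model]
A \emph{model} consists of a structure, a nonempty domain $U$ whose elements are
used as their own names, and a hereditary set $\sem{P\bar k}$ for each atomic
sentence over $U$. We interpret $\wedge$ and $\vee$ by intersection and union,
and put
\[
\begin{array}{ll}
\sem{\mneg A}=\{a\mid a^*\notin\sem{A}\} & \sem{A\to B}=\{a\mid a\circ\sem{A}\subseteq\sem{B}\}\\[2pt]
\sem{\forall xA}=\bigcap_{k\in U}\sem{A[k/x]}\qquad & \sem{\exists xA}=\bigcup_{k\in U}\sem{A[k/x]}.
\end{array}
\]
The set $\sem{A\supset B}$ is the largest hereditary $Z$ with
$Z\cap\sem{A}\subseteq\sem{B}$, and $\sem{A\setminus B}$ is the least hereditary
$Z$ with $\sem{A}\subseteq\sem{B}\cup Z$. The set $\sem{k=l}$ is $K$ if $k$ and
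$l$ are the same element, and is empty otherwise. In a flat model, $\sem{\neg A}$
is the complement of $\sem{A}$.

We write $a\models A$ for $a\in\sem{A}$. A formula is \emph{true} in the model if
all its closed instances over $U$ hold at all normal points.
\end{defn}

A \emph{symmetry} of a model is a pair of permutations, of $K$ and of $U$, that
preserves $N$, $\circ$, ${}^*$ and the interpretation of atomic sentences. Given
a group $G$ of symmetries, the orbits of points form a structure $K/G$. An orbit
is normal if its members are, $[a]^*=[a^*]$, and $[c]\in[a]\circ[b]$ if this
holds for some choice of representatives.

\begin{defn}[Locally $L$ model]
A model is \emph{locally $L$} if, for every finite $X\subseteq U$, there is a
group $G_X$ of symmetries fixing $X$ pointwise such that $K/G_X$ is an $L$-frame.
\end{defn}

Every model on an $L$-frame is locally $L$, as one sees by taking trivial groups.

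\begin{proposition}[Soundness]
\label{prop:sound}
The theorems of $\LQ^{\mathrm{i}}$ are true in every locally $L$ model. The
theorems of $\LQ^{\neg}$ are true in every flat locally $L$ model.
\end{proposition}

\begin{proof}
Symmetries preserve satisfaction, by induction on sentences. So if $A$ names only
elements of $X$, then $\sem{A}$ is a union of $G_X$-orbits. Such a union is
hereditary iff its image in $K/G_X$ is. On such unions, the operations
interpreting $\wedge$, $\vee$, $\mneg$ and $\to$ agree with those of $K/G_X$. For
$\to$, this is because in an instance of $[c]\in[a]\circ[b]$ the representative
of $[a]$ can be prescribed, by applying an element of $G_X$.

These four operations preserve hereditary sets in an $L$-frame, and the remaining
clauses plainly yield hereditary sets. Hence every $\sem{A}$ is hereditary.
Computing in $K/G_X$, we also have
\begin{equation}
\label{eq:entail}
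N\subseteq\sem{A\to B}\quad\mbox{iff}\quad\sem{A}\subseteq\sem{B}.
\end{equation}
A closed instance of an axiom or rule of $L$ names finitely many elements. It can
therefore be evaluated in a single $L$-frame $K/G_X$, where it is sound by the
propositional soundness theorem~\cite{RLR82}. Generalisation is clearly sound. By
\eqref{eq:entail}, every other axiom and rule concerns inclusions between truth
sets, and follows directly from the clauses above.
\end{proof}

\section{A canonical model with constant domain}
\label{sec:canonical}

In this section we construct, for each $L$, a locally $L$ model with domain $D$
whose points are theories. In subsection~\ref{sub:prime} we recall the
propositional canonical frames. In subsection~\ref{sub:worlds} we select theories
with a rich supply of witnesses. In subsection~\ref{sub:align} we show that three
such theories which are compatible over finitely many constants can be made
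compatible over all of $D$.

\subsection{Prime theories}
\label{sub:prime}

An \emph{$X$-theory} is a set of $X$-sentences closed under conjunction and under
$\vdash$ between $X$-sentences; it may be empty or contain them all. It is
\emph{prime} if it contains a disjunct of each of its disjunctions, and
\emph{regular} if it contains all $X$-sentences that are theorems. Let $K_X$ be
the structure whose points are the prime $X$-theories and whose normal points are
the regular ones, with
\[
a^*=\{A\mid\mneg A\notin a\},\qquad
c\in a\circ b\ \mbox{ iff }\ (A\to B)\in a\mbox{ and }A\in b\mbox{ always imply }B\in c.
\]
The following facts are standard, and use only propositional reasoning about
$X$-sentences.

\begin{proposition}[Canonical frames~{\cite[Ch.~4]{RLR82}}]
\label{prop:prime}
\mbox{}
\begin{enumerate}
\item Let $\Gamma$ and $\Delta$ be sets of $X$-sentences such that $A\vdash B$
holds for no nonempty conjunction $A$ from $\Gamma$ and nonempty disjunction $B$
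from $\Delta$. Then some prime $X$-theory includes $\Gamma$ and is disjoint from
$\Delta$.
\item $K_X$ is an $L$-frame, and its order is inclusion.
\item If $a\in K_X$ omits the $X$-sentence $A\to B$, then there are $b$ and $c$
with $c\in a\circ b$, $A\in b$ and $B\notin c$.
\end{enumerate}
\end{proposition}

A countable domain cannot supply witnesses for uncountably many sets of formulas,
so we restrict attention to countably many. Identify expressions with natural
numbers and fix a countable elementary submodel of a sufficiently large initial
segment of the set-theoretic universe. Call a set of formulas \emph{small} if it
belongs to this submodel. By elementarity:
\begin{itemize}
\item a set of formulas definable from finitely many small sets is small;
\item for finite $X$ and small data, the theories in parts 1 and 3 of
Proposition~\ref{prop:prime} can be chosen small;
\item for finite $X$, the small members of $K_X$ form an elementary substructure
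$K^s_X$ of $K_X$, which is therefore an $L$-frame.
\end{itemize}

\subsection{Saturated theories}
\label{sub:worlds}

For a $D$-theory $w$ we write $w\rst X$ for the set of its $X$-sentences. A
\emph{type} is a small set $\Phi$ of formulas that have at most the variable $x$
free and together contain only finitely many constants. We write $\Phi(k)$ for
$\{A[k/x]\mid A\in\Phi\}$.

\begin{defn}[World]
\label{defn:world}
A \emph{world} is a prime $D$-theory $w$ such that $w\rst X$ is small for each
finite $X$, and the following hold for every type $\Phi$.
\begin{itemize}
\item[(W1)] If $\Phi$ is closed under $\wedge$, and $\exists xA\in w$ for all
$A\in\Phi$, then $\Phi(k)\subseteq w$ for infinitely many $k\in D$.
\item[(W2)] If $\Phi$ is closed under $\vee$, and $\forall xA\notin w$ for all
$A\in\Phi$, then $\Phi(k)\cap w=\emptyset$ for infinitely many $k\in D$.
\end{itemize}
\end{defn}

Applying these conditions to the closure of a single formula, we see that a world
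contains $\exists xA$ iff it contains some instance of $A$, and contains
$\forall xA$ iff it contains all of them. If $w$ is a world then so is $\pi w$,
for every permutation $\pi$ of $D$. So is $w^*$, because the De Morgan laws
exchange (W1) and (W2).

\begin{lemma}[Existence of worlds]
\label{lem:exist}
If $X$ is finite, every $p\in K^s_X$ is $w\rst X$ for some world $w$.
\end{lemma}

\begin{proof}
Let $Y$ be finite, $q\in K_Y^s$ and $k\in D\setminus Y$. Let $\bar q$ be the set
of $Y$-sentences outside $q$, and let $\Phi$ be a type with constants in $Y$. We
first show how to extend $q$ so that $k$ is a witness for $\Phi$.

\paragraph{\em Case: $q$ satisfies the hypothesis of (W1).}
Suppose that $B\wedge A[k/x]\vdash C$ with $B\in q$, $A\in\Phi$ and $C\in\bar q$.
Since $k$ is fresh, $\exists x(B\wedge A)\vdash C$. Hence
$B\wedge\exists xA\vdash C$ and $C\in q$, a contradiction. So
Proposition~\ref{prop:prime} gives a small prime $(Y\cup\{k\})$-theory that
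includes $q\cup\Phi(k)$ and is disjoint from $\bar q$. For empty $\Phi$ the same
conclusion is immediate.

\paragraph{\em Case: $q$ satisfies the hypothesis of (W2).}
Suppose that $B\vdash C\vee A[k/x]$ with $B$, $A$ and $C$ as before. Then
$B\vdash\forall x(C\vee A)\vdash C\vee\forall xA$, contradicting the primeness of
$q$. So some small prime $(Y\cup\{k\})$-theory includes $q$ and is disjoint from
$\bar q\cup\Phi(k)$.

\medskip
In both cases the new theory restricts exactly to $q$. Starting from $p$, we form
a chain of such extensions. We add each constant at some stage, and treat each of
the countably many types infinitely often in both ways, whenever its constants
are present and the relevant hypothesis holds. That hypothesis concerns only
sentences over the constants of the type, so its truth does not change along the
chain. The union of the chain is therefore a world.
\end{proof}

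In particular, if $A\nvdash B$ for sentences $A$ and $B$, then some world contains
$A$ and omits $B$. Likewise, each sentence that is not a theorem is omitted by a
regular world. Here we use that $w$ is regular as soon as some $w\rst X$ is,
since every theorem is an instance of a constant-free one.

\subsection{Aligning three worlds}
\label{sub:align}

We now pass to duals, so that the three places of $\circ$ can be treated alike.

\begin{defn}[Clash]
A \emph{clash} is a triple of formulas $(A_1,A_2,A_3)$ such that
$A_1\vdash A_2\to\mneg A_3$.
\end{defn}

For prime $X$-theories, $c\in a\circ b$ holds iff $a\times b\times c^*$ contains
no clash. Indeed, a clash in this product gives $(A_2\to\mneg A_3)\in a$,
$A_2\in b$ and $\mneg A_3\notin c$. Conversely, if $(A\to B)\in a$, $A\in b$ and
$B\notin c$, then $(A\to B,\,A,\,\mneg B)$ is a clash in the product.

\begin{lemma}[Properties of clashes]
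\label{lem:clash}
The following hold for each of the three places.
\begin{enumerate}
\item A clash remains a clash if its entry $A$ in that place is replaced by any
$A'$ with $A'\vdash A$.
\item Two clashes yield another if we take the disjunction of their entries in
that place and the conjunctions of their entries in the other two.
\item A clash remains a clash if we prefix $\exists x$ to its entry in that place
and $\forall x$ to the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the affixing and contraposition rules.

For part 2 we may assume, by part 1, that the two clashes agree in the other
places. The three cases then follow from the lattice laws, from
$(B\to C)\wedge(B'\to C)\vdash B\vee B'\to C$, and from
$(B\to\mneg C)\wedge(B\to\mneg C')\vdash B\to\mneg(C\vee C')$ respectively.

For part 3 we may assume, by part 1, that $x$ is not free in the other places.
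The first case is then the usual rule for introducing $\exists$ on the left. The
second follows from $A_1\vdash\forall x(A_2\to\mneg A_3)\vdash\exists xA_2\to\mneg A_3$,
and the third from
$A_1\vdash\forall x(A_2\to\mneg A_3)\vdash A_2\to\forall x\mneg A_3\vdash A_2\to\mneg\exists xA_3$.
\end{proof}

\begin{lemma}[Alignment]
\label{lem:align}
Let $a,b,c$ be worlds and let $X$ be finite, with
$c\rst X\in(a\rst X)\circ(b\rst X)$. Then there are permutations $\pi$ and $\rho$
of $D$, fixing $X$ pointwise, such that $\rho c\in a\circ\pi b$.
\end{lemma}

\begin{proof}
Put $(u_1,u_2,u_3)=(a,b,c^*)$. A \emph{match} consists of three repetition-free
tuples of constants $\bar k_1,\bar k_2,\bar k_3$ of the same length, such that no
clash $(A_1(\bar y),A_2(\bar y),A_3(\bar y))$ of constant-free formulas has
$A_i(\bar k_i)\in u_i$ for all $i$. By hypothesis, three copies of a listing of
$X$ form a match.

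We claim that, given a match, a place $j$ and a constant $l_j$ not in $\bar k_j$,
there are constants $l_i$ for the other two places such that the tuples
$\bar k_il_i$ form a match. We choose them one at a time. Let $I$ be the set of
places for which $l_i$ is already determined, so that initially $I=\{j\}$. Say
that a constant-free formula $A(\bar y,x)$ \emph{holds at} place $i$ if
\[
i\in I\mbox{ and }A(\bar k_i,l_i)\in u_i,\qquad\mbox{or}\qquad
i\notin I\mbox{ and }\forall xA(\bar k_i,x)\in u_i.
\]
The formulas holding at a given place are closed under conjunction. We maintain
the invariant that no clash has all three entries holding at their places.
Initially this follows from Lemma~\ref{lem:clash}(3), since
$A(\bar k_j,l_j)\vdash\exists xA(\bar k_j,x)$ and we began with a match.

Now let $i\notin I$. Let $\Phi$ consist of all $A(\bar k_i,x)$ such that $A$ is
the $i$th entry of a clash whose other two entries hold at their places. This set
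is definable from the restrictions of $u_1,u_2,u_3$ to finite sets of constants,
so it is a type. It is closed under $\vee$ by Lemma~\ref{lem:clash}(2). By the
invariant, $\forall xB\notin u_i$ for all $B\in\Phi$. Hence (W2) gives a constant
$l_i$, not in $\bar k_i$, with $\Phi(l_i)\cap u_i=\emptyset$. By the definition
of $\Phi$, the invariant persists when $i$ is added to $I$. Once $I$ contains all
three places, the invariant says that we have a match, which proves the claim.

Apply the claim to the three places in rotation, each time with the first
constant not yet used in that place. In the limit we obtain three
repetition-free enumerations of $D$, all beginning with the same listing of $X$,
whose initial segments are matches. Let $\pi$ and $\rho$ map the second and third
enumerations onto the first. A clash in $a\times\pi b\times\rho(c^*)$ would, on
replacing its constants by variables, contradict one of these matches. Since
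$\rho(c^*)=(\rho c)^*$, we conclude that $\rho c\in a\circ\pi b$.
\end{proof}

\begin{defn}[Canonical model]
The model $\W$ has domain $D$. Its structure is the restriction of $K_D$ to the
worlds, and $\sem{P\bar k}$ is the set of worlds containing $P\bar k$.
\end{defn}

The atomic truth sets are hereditary, since $b\in N\circ a$ implies
$a\subseteq b$.

\begin{theorem}[Canonical model theorem]
\label{thm:canonical}
The model $\W$ is locally $L$. For every world $w$ and every $D$-sentence $A$ of
the language of $\LQ$, we have $w\models A$ iff $A\in w$.
\end{theorem}

\begin{proof}
Each permutation of $D$ induces a symmetry. Let $G_X$ consist of those that fix
$X$ pointwise. The map $[w]\mapsto w\rst X$ from $\W/G_X$ to $K^s_X$ is well
defined, and it is onto by Lemma~\ref{lem:exist}. It commutes with ${}^*$, and it
preserves and reflects normality. It clearly preserves $\circ$, and it reflects
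$\circ$ by Lemma~\ref{lem:align}. Hence the two structures satisfy the same
first-order sentences without equality. The conditions for a structure to be an
$L$-frame are such sentences, so $\W/G_X$ is an $L$-frame.

The second claim is proved by induction on $A$. The lattice connectives and
$\mneg$ are immediate, and the quantifiers are covered by the remark after
Definition~\ref{defn:world}. If $(B\to C)\in w$ then $w\models B\to C$ by the
definition of $\circ$.

Suppose that $(B\to C)\notin w$, and let $X$ be the set of constants in $B\to C$.
By Proposition~\ref{prop:prime}(3) and Lemma~\ref{lem:exist}, there are worlds
$b$ and $c$ with $B\in b$, $C\notin c$ and $c\rst X\in(w\rst X)\circ(b\rst X)$.
Lemma~\ref{lem:align} gives $\rho c\in w\circ\pi b$. As $\pi$ and $\rho$ fix $X$,
we still have $B\in\pi b$ and $C\notin\rho c$. Thus $w\not\models B\to C$.
\end{proof}

\section{Completeness and conservativity}
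\label{sec:positive}

In this section we derive our positive results. The first needs no change to the
canonical model.

\begin{theorem}[Conservativity of the intuitionistic connectives and identity]
\label{thm:heyting}
For each of the seven logics $L$, the logic $\LQ^{\mathrm{i}}$ is a conservative
extension of $\LQ$.
\end{theorem}

\begin{proof}
Let $A$ be a sentence of the language of $\LQ$ that is provable in
$\LQ^{\mathrm{i}}$. By Proposition~\ref{prop:sound} and
Theorem~\ref{thm:canonical}, it belongs to every regular world. Hence $\vdash A$.
For open formulas, take universal closures.
\end{proof}

We remark that $\sem{k=k}$ may equally be taken to be $N$. The same proof then
applies with the axioms $x=x$ and $x=y\to(A[x/z]\to A[y/z])$ in place of
$A\to x=x$.

The structure of $\W$ need not be a frame even when $L=\lgc{B}$, because we have
not shown that $\le$ is reflexive on it. For the contraction-free logics we
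repair this by adjoining a unit $e$ and its dual $\infty$.

\begin{defn}[Unit extension]
Let $L$ be $\lgc{B}$, $\lgc{DW}$, $\lgc{TW}$ or $\lgc{RW}$. The model $\W^e$ is
obtained from $\W$ by adding two points $e$ and $\infty=e^*$, and making $e$ the
only normal point. Atomic sentences fail at $e$ and hold at $\infty$. The new
instances of composition are as follows, where $a$ ranges over all points, old
and new:
\begin{itemize}
\item if $L\neq\lgc{RW}$, just the instances $a\in e\circ a$;
\item if $L=\lgc{RW}$, those given by the triangles $\{e,a,a^*\}$, namely
$a\in e\circ a$, $a\in a\circ e$ and $\infty\in a\circ a^*$.
\end{itemize}
\end{defn}

\begin{lemma}
\label{lem:unitframe}
The model $\W^e$ is flat and locally $L$. If $L$ is $\lgc{B}$ or $\lgc{DW}$, then
its structure is itself an $L$-frame.
\end{lemma}

\begin{proof}
Flatness is immediate, and every flat structure is a $\lgc{B}$-frame. When $L$
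contains principle 1, its postulate holds for the old instances of $\circ$
because it holds in $K_D$, and for the new ones by inspection. This proves the
second claim.

For the first, let $G_X$ fix $e$ and $\infty$. The quotient of $\W^e$ is then
obtained from $\W/G_X$ by the same recipe. It remains to check postulates 2--4 in
this quotient, given that they hold in $\W/G_X$ as required by $L$.

\paragraph{\em Case $L=\lgc{TW}$.}
If $a=e$, then both sides of postulates 2 and 3 equal $b\circ c$. If $a\neq e$
and $(a\circ b)\circ c$ is nonempty, then $a$, $b$ and $c$ are all old points,
for which the postulates hold.

\paragraph{\em Case $L=\lgc{RW}$.}
We use Lemma~\ref{lem:triangles}. Four points $e,a,b,c$ are linked, in any
pairing, iff $\{a,b,c\}$ is a triangle. The only triangle containing $\infty$ is
$\{e,e,\infty\}$. Hence four points that include $\infty$ but not $e$ are never
linked, and four old points can be linked only through an old point. In each case
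the pairing is irrelevant.
\end{proof}

In the last case, the quotients are $\CBI$-models.

\begin{lemma}
\label{lem:unittruth}
For every $D$-sentence $A$ of the language of $\LQ$, the following hold in
$\W^e$:
\begin{enumerate}
\item a world $w$ satisfies $A$ iff $A\in w$;
\item if $e\models A$ then $\vdash A$;
\item if $\infty\not\models A$ then $\vdash\mneg A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by simultaneous induction on $A$. Except when $A$ is an implication,
part 1 is proved as in Theorem~\ref{thm:canonical}. Parts 2 and 3 are vacuous for
atoms, follow from each other for $\mneg$, and follow from the lattice and De
Morgan laws for $\wedge$ and $\vee$.

\paragraph{\em Case $A=\forall xB$ or $A=\exists xB$.}
If $e\models\forall xB$, then $\vdash B[k/x]$ for a fresh $k$, so
$\vdash\forall xB$. If $\infty\not\models\forall xB$, then $\vdash\mneg B[k/x]$
for some $k$, so $\vdash\mneg\forall xB$. The existential quantifier is dual.

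\paragraph{\em Case $A=B\to C$.}
If $e\models A$, then every world containing $B$ contains $C$, so $\vdash A$.
This gives part 2.

Suppose $L\neq\lgc{RW}$. Then no new instance of $\circ$ has a world or $\infty$
as its first argument. So part 1 is proved as before and part 3 is vacuous.

Suppose $L=\lgc{RW}$. For part 1 we must check that, when $A\in w$, neither of
the new instances $w\in w\circ e$ and $\infty\in w\circ w^*$ refutes $A$ at $w$.
If $e\models B$, then $\vdash B$, so $A\vdash C$ by principle 4, and $C\in w$. If
$\infty\not\models C$, then $\vdash\mneg C$, so
$A\vdash\mneg C\to\mneg B\vdash\mneg B$, and $B\notin w^*$. For part 3, if
$\infty\not\models A$ then $e\models B$ and $\infty\not\models C$. Thus
$A\vdash C$ and $\vdash\mneg C$, whence $\vdash\mneg A$.
\end{proof}

\begin{theorem}[Constant-domain completeness]
\label{thm:complete}
Let $L$ be $\lgc{B}$ or $\lgc{DW}$. The following are equivalent for a
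constant-free formula $A$:
\begin{enumerate}
\item $A$ is a theorem of $\LQ$;
\item $A$ is true in every constant-domain model on an $L$-frame;
\item $A$ is true in every constant-domain model on a flat $L$-frame with one
normal point.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sound} shows that 1 implies 2, and 2 trivially implies 3.
If 3 holds, then by Lemma~\ref{lem:unitframe} the universal closure of $A$ holds
at $e$ in $\W^e$. By Lemma~\ref{lem:unittruth} it is a theorem.
\end{proof}

\begin{theorem}[Conservativity of classical negation]
\label{thm:boolean}
If $L$ is $\lgc{B}$, $\lgc{DW}$, $\lgc{TW}$ or $\lgc{RW}$, then $\LQ^{\neg}$ is a
conservative extension of $\LQ$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unitframe} and Proposition~\ref{prop:sound}, every sentence
provable in $\LQ^{\neg}$ holds at $e$ in $\W^e$. If it does not contain $\neg$,
then it is a theorem of $\LQ$ by Lemma~\ref{lem:unittruth}.
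\end{proof}

Completeness also extends to some other weak logics, provided that we allow
several normal points.

\begin{proposition}[Further complete logics]
Let $L'$ extend $\lgc{B}$ by any selection from principles 1 and 6, the axiom
$A\vee\mneg A$ (with postulate $o^*\le o$ for $o\in N$), and the axiom
$A\wedge(A\to B)\to B$ (with postulate $a\in a\circ a$). Then $L'\mathrm{Q}$ is
complete for constant-domain models on $L'$-frames.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:prime} holds for $L'$ too~\cite{RLR82}, so
Section~\ref{sec:canonical} applies unchanged. Add to $\W$ one further normal
point $\iota=\iota^*$, at which all atoms fail. Put $\iota\circ\iota=\{\iota\}$,
and for each world $a$ put $a\circ\iota=\emptyset$ and let $\iota\circ a$ consist
of the worlds that include $a$.

The order is now inclusion on worlds, together with $\iota\le\iota$. With this
order, all the required postulates are universal statements. They hold for worlds
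because they hold in $K_D$, and their instances involving $\iota$ hold by
inspection. Satisfaction at worlds is unchanged, so each unprovable sentence
still fails at a regular world.
\end{proof}

\section{Non-conservativity of classical negation}
\label{sec:noncons}

In this section we show that Theorem~\ref{thm:boolean} does not extend to the
logics with contraction. Let $p$ and $q$ be propositional letters, and let $F$
and $G$ be a unary and a ternary predicate letter. Define
\[
\begin{array}{rcl}
H & = & (\forall xFx\to(p\to q))\ \wedge\ (p\to(\forall xFx\to q))\ \wedge\\[2pt]
  &   & \forall x\forall y\exists z\,\bigl((p\to Fx\vee Gxyz)\wedge(p\to Fy\vee(Gxyz\to q))\bigr),\\[4pt]
\Omega & = & \mneg H\vee(p\to(p\to q)).
\end{array}
\]

\begin{theorem}[Non-conservativity]
\label{thm:noncons}
The sentence $\Omega$ is a theorem of $\lgc{TQ}^{\neg}$ but not of $\lgc{RQ}$.
Hence $\LQ^{\neg}$ is a non-conservative extension of $\LQ$ when $L$ is
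$\lgc{T}$, $\lgc{E}$ or $\lgc{R}$.
\end{theorem}

We prove the first half in subsection~\ref{sub:derive}. In
subsection~\ref{sub:counter} we construct a locally $\lgc{R}$ model with a normal
point that satisfies $H$ but not $p\to(p\to q)$. In subsection~\ref{sub:down} we
turn that point into a refutation of $\Omega$.

\subsection{Provability with classical negation}
\label{sub:derive}

\begin{lemma}
\label{lem:derive}
$\Omega$ is a theorem of $\lgc{TQ}^{\neg}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:exist} applies equally to $\lgc{TQ}^{\neg}$. So if $\Omega$ is
unprovable, then some regular world $w$ of that logic omits it. Since $\lgc{T}$
proves $A\vee\mneg A$ and $A\wedge(A\to B)\to B$, the world $w$ contains $H$ and
is closed under modus ponens.

Write $A\preceq B$ for $(A\to B)\in w$. This is a preorder under which the
sentences form a Boolean algebra, and $\to$ is antitone in its first argument and
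monotone in its second. The quantifiers are the meets and joins of their
instances, because $w$ has witnesses. Put $Y=\forall xFx$ and
$Z=\exists x(p\wedge\neg Fx)$, so that $Z\preceq p\preceq Y\vee Z$.

For all constants $k$ and $l$, the last conjunct of $H$ supplies an $m$ with
\[
p\wedge\neg Fk\ \preceq\ Gklm\qquad\mbox{and}\qquad p\wedge\neg Fl\ \preceq\ Gklm\to q.
\]
Hence $p\wedge\neg Fl\preceq(p\wedge\neg Fk\to q)$. Quantifying over $k$ and then
over $l$, we obtain $Z\preceq Z\to q$. The second conjunct of $H$ gives
$Z\preceq Y\to q$. Therefore $Z\preceq(Y\vee Z\to q)\preceq(p\to q)$. The first
conjunct of $H$ says that $Y\preceq p\to q$. Thus $p\preceq p\to q$, and so
$\Omega\in w$, a contradiction.
\end{proof}

\subsection{A locally $\lgc{R}$ model}
\label{sub:counter}

We define a structure $\mathcal{F}_m$ for each $m\in\nat\cup\{\omega\}$. The
model will be based on $\mathcal{F}_\omega$, and the other structures will be its
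quotients. We begin with the half of $\mathcal{F}_m$ that does not involve duals.

\begin{defn}[The sets $P_m$]
The set $P_m$ consists of three points $c$, $j$ and $n$, together with
\emph{states} $o_{g,r}$ and $a_{g,r}$ for all $g\in\bits^m$ and $r\in\nat$. We
call these $o$-states and $a$-states. The preorder $\sqsubseteq$ on states has
just the following instances:
\[
\begin{array}{ll}
o_{g,r}\sqsubseteq o_{h,s}\ \mbox{ and }\ o_{g,r}\sqsubseteq a_{h,s}\quad
 & \mbox{if $r\le s$ and $g(i)=h(i)$ whenever $s\le i<m$;}\\[2pt]
a_{g,r}\sqsubseteq a_{h,s} & \mbox{if $r\le s$ and $g=h$.}
\end{array}
\]
A commutative operation $\circ$ on $P_m$ is defined as follows, where $o$ is any
$o$-state.
\begin{itemize}
\item $n\circ u=P_m$ for all $u$.
\item If $u$ and $v$ are states, the states in $u\circ v$ are their common upper
bounds under $\sqsubseteq$, restricted to $o$-states when both $u$ and $v$ are
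$o$-states. The product contains nothing else, except that $a_{g,r}\circ a_{h,s}$
also contains $j$, and contains $c$ if $g(i)\neq h(i)$ for all $i<m$.
\item $o\circ c=\{c\}$ and $o\circ j=\{j\}$.
\item $u\circ v=\{c,j\}$ if $u\in\{c,j\}$ and $v$ is $c$, $j$ or an $a$-state.
\end{itemize}
\end{defn}

\begin{lemma}
\label{lem:P}
Let $m$ be finite. Then for all $u,v,w\in P_m$ we have $u\in u\circ u$ and
$u\circ v\neq\emptyset$, and $(u\circ v)\circ w$ does not depend on the order of
$u,v,w$.
\end{lemma}

\begin{proof}
The first claim holds by inspection. For the second, only the product of
$o_{g,r}$ with a state $o_{h,s}$ or $a_{h,s}$ needs attention. It contains the
latter state with $s$ raised to $\max(r,s,m)$.

For the third claim, if one of the factors is $n$ then the product is $P_m$.
Otherwise $n$ occurs in no intermediate product, and we consider the states and
the points $c,j$ separately.

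The product contains no state unless all three factors are states. In that case
its states are the common upper bounds of the factors, restricted to $o$-states
when all three are $o$-states. One inclusion follows from transitivity. For the
other, given such an upper bound with parameters $h,s$, we take $o_{h,s}$ as the
intermediate point if $u$ and $v$ are both $o$-states, and $a_{h,s}$ otherwise.

The intersection of the product with $\{c,j\}$ is found by counting the factors
that are not $o$-states.

\paragraph{\em Case: at most one such factor.}
The intersection consists of that factor if it is $c$ or $j$, and is otherwise
empty. Here we use that products of $o$-states are nonempty.

\paragraph{\em Case: two such factors $u'$ and $v'$.}
The intersection is $(u'\circ v')\cap\{c,j\}$. Indeed, multiplication by an
$o$-state fixes $c$ and $j$, and it sends $a_{g,r}$ to a nonempty set of
$a$-states with the same function $g$.

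\paragraph{\em Case: three such factors.}
The intersection is $\{c,j\}$, because $j\in u\circ v$ and $j\circ w=\{c,j\}$.
\end{proof}

We now adjoin duals. Our construction is that of~\cite[Prop.~5.13]{BC10}, with
further triangles added to validate contraction, as in Meyer's method of
extending positive logics by negation~\cite{Meyer73}.

\begin{defn}[The structures $\mathcal{F}_m$]
The points of $\mathcal{F}_m$ are the elements $u$ of $P_m$ together with
disjoint \emph{starred} copies $u^*$, where $u^{**}=u$. The normal points are the
$o$-states. The triangles are the multisets with at least two starred members,
and the multisets $\{u,v,w^*\}$ with $u,v,w\in P_m$ and $w\in u\circ v$.
Composition is defined from the triangles as in Lemma~\ref{lem:triangles}.
\end{defn}

Note that the product of two unstarred points is the same in $\mathcal{F}_m$ as
in $P_m$. The order is easily computed. For $u,v\in P_m$, we have $u\le v$ iff
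$u=n$, or $u=v$, or $u$ and $v$ are states of the same kind with
$u\sqsubseteq v$. Furthermore, $u^*\le v$ always holds, $u\le v^*$ never holds,
and $u^*\le v^*$ iff $v\le u$.

\begin{lemma}
\label{lem:F}
If $m$ is finite then $\mathcal{F}_m$ is an $\lgc{R}$-frame.
\end{lemma}

\begin{proof}
By the description above, $\le$ is a preorder reversed by ${}^*$, and the normal
points are upward closed. In $P_m$, products are upward closed and grow when a
factor is lowered. Also, a triangle remains a triangle when an unstarred member
is replaced by a starred one. So triangles are closed under lowering a member,
and $\mathcal{F}_m$ is a $\lgc{B}$-frame.

By Lemma~\ref{lem:triangles}, for postulates 1--4 it suffices to show that
linking does not depend on the pairing. Every triangle has a starred member, and
exactly one of the linking points $x,x^*$ is starred. Let $u,v,w,t$ range over
$P_m$.
\begin{itemize}
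\item Four unstarred points are never linked.
\item $(u,v\mid w,t^*)$ is linked iff $t\in(u\circ v)\circ w$. By
Lemma~\ref{lem:P}, this is symmetric in $u,v,w$.
\item With two starred points, every pairing is linked. For $(u,v\mid w^*,t^*)$
take $x=y^*$ with $y\in u\circ v$. For $(u,w^*\mid v,t^*)$ take $x=n$.
\item With three or four starred points, every pairing is linked. One pair is
wholly starred, and we place the starred linking point with the other pair.
\end{itemize}
Finally, every point $b$ satisfies $b\in b\circ b$, by Lemma~\ref{lem:P} if it is
unstarred and by counting stars if it is starred. Together with associativity,
this gives postulate 5.
\end{proof}

\begin{defn}[The model $\mathcal{M}$]
Identify $D$ with $\nat\times\bits$, and write $|k|$ for the first coordinate of
$k$. The model $\mathcal{M}$ has structure $\mathcal{F}_\omega$ and domain $D$,
with
\[
\begin{array}{ll}
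\sem{p}=\{a_{g,r}\mid g\in\bits^\omega,\ r\in\nat\}\qquad & \sem{Fk}=\{a_{g,r}\mid |k|<r\}\\[2pt]
\sem{q}=P_\omega\setminus\{c,n\} & \sem{Gklk'}=\{a_{g,r}\mid k'=(\mu,g(\mu))\},
\end{array}
\]
where $\mu=\max(|k|,|l|)$. All other atoms have empty truth sets.
\end{defn}

These sets are hereditary by our description of the order.

\begin{lemma}
\label{lem:M}
The model $\mathcal{M}$ is locally $\lgc{R}$. Let $o=o_{\mathbf{0},0}$, where
$\mathbf{0}$ is the zero function. Then $o\models H$ and
$o\not\models p\to(p\to q)$.
\end{lemma}

\begin{proof}
Each $\gamma\in\bits^\omega$ defines a symmetry. It sends $(i,s)$ to
$(i,s+\gamma(i))$, adds $\gamma$ to the function of each state or starred state,
and fixes the other points. Given a finite $X$, choose $m>|k|$ for all $k\in X$,
and let $G_X$ consist of the $\gamma$ that vanish below $m$.

Truncating functions to length $m$ identifies the orbits with the points of
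$\mathcal{F}_m$, and sends triangles to triangles. Conversely, every triangle of
$\mathcal{F}_m$ is a truncation of one in $\mathcal{F}_\omega$. To see this,
extend all its functions by zeros, except that in a triangle
$\{a_{g,r},a_{h,s},c^*\}$ we extend $h$ by ones. So the quotient is
$\mathcal{F}_m$, which is an $\lgc{R}$-frame by Lemma~\ref{lem:F}.

The sentence $\forall xFx$ holds nowhere, so $o$ satisfies the first two
conjuncts of $H$. For the third, let $k,l\in D$, put $\mu=\max(|k|,|l|)$ and
choose $k'=(\mu,0)$. Every point of $o\circ\sem{p}$ is a state $a=a_{g,r}$ with
$g(i)=0$ for all $i\ge r$.
\begin{itemize}
\item If $a\not\models Fk$, then $\mu\ge r$, so $g(\mu)=0$ and $a\models Gklk'$.
\item If $a\not\models Fl$, then again $g(\mu)=0$. Any point satisfying $Gklk'$
is a state $a_{h,s}$ with $h(\mu)=0$, so $a\circ a_{h,s}$ contains neither $c$
nor $n$. Thus $a\models Gklk'\to q$.
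\end{itemize}
Hence $o\models H$. Finally, let $\mathbf{1}$ be the constant function $1$. We
have $a_{\mathbf{0},0}\in o\circ a_{\mathbf{0},0}$ and
$c\in a_{\mathbf{0},0}\circ a_{\mathbf{1},0}$. Both $a$-states satisfy $p$, and
$c\not\models q$, so $o\not\models p\to(p\to q)$.
\end{proof}

\subsection{Unprovability without classical negation}
\label{sub:down}

Let $T$ be the set of $D$-sentences that hold at $o$. It contains all closed
theorems of $\lgc{RQ}$, by Proposition~\ref{prop:sound}, and it is closed under
modus ponens because $o\in o\circ o$. It treats $\wedge$, $\vee$, $\forall$ and
$\exists$ classically. However, it may contain $\mneg H$ as well as $H$. We
remove such inconsistencies by Meyer's technique of
metavaluations~\cite{DR02,Meyer76}; compare~\cite{MDL74}.

Define a two-valued function $v$ on $D$-sentences as follows. An atom has value
$1$ iff it is in $T$. The operators $\wedge$, $\vee$, $\mneg$, $\forall$ and
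$\exists$ are evaluated classically. Finally, $v(A\to B)=1$ iff $(A\to B)\in T$
and $v(A)\le v(B)$.

\begin{lemma}
\label{lem:meta}
If $v(A)=1$ then $A\in T$, and if $v(A)=0$ then $\mneg A\in T$. Every closed
theorem of $\lgc{RQ}$ has value $1$.
\end{lemma}

\begin{proof}
The first statement is proved by induction on $A$. Since $T$ is prime and
contains $A\vee\mneg A$, it contains $\mneg A$ whenever it omits $A$. This
settles atoms, and also implications outside $T$. If $v(B)=1$ and $v(C)=0$, then
$B\wedge\mneg C\in T$, and so $\mneg(B\to C)\in T$ because
$B\wedge\mneg C\vdash\mneg(B\to C)$ in $\lgc{R}$. This settles the remaining
implications of value $0$. The other cases follow from the De Morgan laws.

For the second statement, the only rules needed in $\lgc{RQ}$ are modus ponens,
adjunction and generalisation. Each preserves the property that all closed
instances have value $1$. By inspection, every axiom scheme has the form
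$A_1\to(\cdots\to(A_i\to B))$, where $v(A_1)=\dots=v(A_i)=1$ forces $v(B)=1$.
Checking this uses only the classical clauses and the fact that an implication of
value $1$ is materially true. Moreover, when the first few $A$'s have value $1$
they lie in $T$, so the remaining implication lies in $T$ by modus ponens.
Working outwards from $B$, we find that the axiom has value $1$.
\end{proof}

\paragraph{\em Proof of Theorem~\ref{thm:noncons}.}
Neither $p$ nor $\forall xFx$ belongs to $T$, so both have value $0$. An
implication with either of them as antecedent therefore has value $1$ iff it
belongs to $T$. The sentence $H$ is built from such implications using only
$\wedge$, $\forall$ and $\exists$. So Lemma~\ref{lem:M} gives $v(H)=1$ and
$v(p\to(p\to q))=0$. Thus $v(\Omega)=0$, and by Lemma~\ref{lem:meta} the sentence
$\Omega$ is not a theorem of $\lgc{RQ}$. It is a theorem of $\lgc{TQ}^{\neg}$ by
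Lemma~\ref{lem:derive}. The final claim follows because $\lgc{E}$ lies between
$\lgc{T}$ and $\lgc{R}$. \qed

\section{Related and future work}
\label{sec:related}

We place our constructions among their predecessors, and note what they leave
open.

\paragraph{\em Quantified relevant logics:}
Complete semantics for $\lgc{RQ}$ have been obtained by changing the treatment of
the quantifiers, either through Fine's stratified domains~\cite{Fine88} or
through the admissible propositions of Mares and Goldblatt~\cite{MG06}. Locally
$L$ models keep the classical quantifier clauses and relax the frame postulates
instead. This is why new connectives are easy to add to them: the quantifier
axioms hold automatically, whatever formulas are substituted. The quotients
$K/G_X$ resemble Fine's strata, and the use of transformations of the domain has
a precedent in Ghilardi's work on modal predicate logics~\cite{Ghilardi91}.

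The flat frames of Theorem~\ref{thm:complete} are those of the simplified
semantics of Priest and Sylvan~\cite{PS92}. Adjoining a new unit goes back to
Meyer and Routley~\cite{MR74}, and Lemma~\ref{lem:unittruth} is a semantic form
of the metacompleteness arguments of Meyer and Slaney~\cite{Meyer76,Slaney84}.

\paragraph{\em Modal logic and model theory:}
For classical modal logics, Tanaka and Ono~\cite{TO01} showed that universal
frame conditions are compatible with constant-domain completeness. Restall's
proof for modal logics without classical negation~\cite{Restall05} makes use of
intuitionistic implication and subtraction. In our proof, saturation does the
work of those connectives. Lemma~\ref{lem:align} is a three-place relative of the
back-and-forth proof of Lyndon's theorem on positive formulas~\cite{CK90}, and
our small types play the role that recursive types play in recursively saturated
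models~\cite{BS76}.

\paragraph{\em Bunched logics:}
Brotherston and Calcagno showed that adding a relevant negation to a logic that
already has a classical one can produce new theorems~\cite[Prop.~2.9]{BC10}.
Theorem~\ref{thm:noncons} exhibits the same phenomenon when the negations are
added in the opposite order. By Theorem~\ref{thm:boolean} it does not occur for
$\lgc{RW}$, the relevant logic underlying $\CBI$.

\paragraph{\em Open questions:}
We have considered theoremhood only, in languages without function symbols. Our
completeness proof does not reach weak logics with existential postulates, such
as $\lgc{DW}$ extended by $(A\to B)\wedge(B\to C)\to(A\to C)$. Since $\Omega$
contains $\mneg$, it remains to be seen whether $\lgc{RQ}^{\neg}$ is conservative
over the negation-free fragment of $\lgc{RQ}$. It would also be of interest to
axiomatise the $\neg$-free theorems of $\lgc{RQ}^{\neg}$ in their own language.

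\end{document}
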